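\documentclass[11pt,reqno]{scrartcl}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\textstyle\sum_{\mathrm{cycl}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Trilinear forms and symplectic Lie algebras with degenerate center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fischer parametrized the isomorphism classes of symplectic Lie algebras with degenerate center by orbits in quadratic cohomology sets. We give a short proof of this classification. The trilinear form $\omega([X,Y],W)$ descends to the quotient by any central ideal. A quadratic cocycle is a list of components of this form, and both group actions in the classification are pull-backs by block triangular matrices. We also obtain the equivalence classes of quadratic extensions and the classification scheme for nilpotent symplectic Lie algebras.
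\end{abstract}

\section{Introduction}

A symplectic Lie algebra is a finite-dimensional real Lie algebra $\fg$ together with a non-degenerate closed $2$-form $\omega_\fg$. Isomorphisms are required to preserve the bracket and the form. Classifying these objects amounts to classifying simply connected Lie groups with a left-invariant symplectic structure.

In arbitrary dimension the main tool is the passage from $\fg$ to $\fj^\perp/\fj$ for an isotropic ideal $\fj$. It is reversed by the double extensions of Medina and Revoy \cite{MR} and of Dardi\'e and Medina \cite{DM}, and by the oxidation of Baues and Cort\'es \cite{BC}. Fischer \cite{F} used the canonical ideal $\fj=\fz\cap\fz^\perp$, where $\fz$ is the center, to turn this process into a classification, parallel to the one of Kath and Olbrich \cite{KO} for metric Lie algebras. His main result \cite[Theorem 7]{F} identifies the isomorphism classes of $2n$-dimensional symplectic Lie algebras with degenerate center, that is, with $\fj\neq0$, with the points of
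\[
\coprod_{m=1}^n\ \coprod_{(\fa,\omega_\fa)}H^2(\R^m,\fa,\omega_\fa)_\sharp/G .
\]
Here $(\fa,\omega_\fa)$ runs through the symplectic Lie algebras of dimension $2n-2m$ up to isomorphism. For $\fl=\R^m$, the set $H^2(\fl,\fa,\omega_\fa)_\sharp$ consists of the balanced quadratic cocycles modulo an action of $\Hom(\fl,\fa)$, and $G$ consists of the pairs of automorphisms of $\fl$ and $(\fa,\omega_\fa)$. All definitions are recalled below.

Fischer's proof splits $\fg$ into three subspaces and checks that the resulting brackets are those of a standard model on $\fl^*\oplus\fa\oplus\fl$. It then determines all equivalences between standard models as $3\times3$ block matrices, and multiplies these matrices to see that $\Hom(\fl,\fa)$ acts. After that, $G$ is shown to respect the cocycle equations and this action, and isomorphisms are reduced to equivalences. Bouarroudj and Ehret \cite{BE} reach the standard model in the same way for Lie superalgebras. The recent papers \cite{BBL}, on central ideals, and \cite{ABD}, on ideals that need not be central, give explicit brackets for $\dim\fj\le2$.

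\medskip
Our purpose is to prove Fischer's theorem by working on $\fg/\fj$. The trilinear form
\[
T_\fg(X,Y,W)=\omega_\fg([X,Y],W)
\]
descends to this quotient. Unlike the quotient bracket, it retains the $\fj$-part of the bracket of $\fg$, because $\omega_\fg$ pairs $\fj$ with $\fg/\fj^\perp$. Once $\fg/\fj$ is identified with $\fa\oplus\fl$, the components of $T_\fg$ are Fischer's cocycle. The possible identifications form a single orbit of the block triangular group $\Gamma=\Hom(\fl,\fa)\rtimes G$, so $\fg$ determines a $\Gamma$-orbit of trilinear forms. This orbit determines $\fg$, because each identification lifts to a linear symplectic isomorphism $\fg\to\fl^*\oplus\fa\oplus\fl$.

Only the existence of a lift is needed, and it takes a few lines. We never determine the equivalences between standard models. The group law, the compatibility of the two actions and the invariance of the cocycle equations need no computation. The classification of extensions is no longer a step in the proof.

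The ideal $\fj$, the standard model, the cocycles and the classification statements are Fischer's. Since his theorem involves explicit equations, we have to match them with the Jacobi identity, and Lemma \ref{lem:model} does so by comparing components, as he does. The inclusion $[\fg,\fg]\subset\fz^\perp$, which makes $T_\fg$ descend, is standard, and the existence of the lift is a variant of Witt's extension theorem. The closest precedent we know for our use of $T_\fg$ is the description of two-step nilpotent metric Lie algebras by alternating trilinear forms, due to Noui and Revoy \cite{NR}; see also \cite{BR}. For isomorphism classes as orbits of the full symplectic group see, for example, \cite{FR}. Our proofs use no result from these papers.

\medskip
Sections \ref{sec:ext} and \ref{sec:model} introduce the trilinear form and the standard model, and the lift is constructed in Section \ref{sec:lift}. In Section \ref{sec:equiv} we recognize Fischer's actions as pull-backs. The main theorem is proved in Section \ref{sec:iso} and its nilpotent version in Section \ref{sec:nil}. We do not repeat the application to dimension six in \cite[Section 3]{F}.

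\section{Classification in the case of a degenerate center}

Let $(\fg,\omega_\fg)$ be a symplectic Lie algebra with center $\fz$. Closedness of $\omega_\fg$ means
\begin{equation}\label{eq:closed}
T_\fg(X,Y,W)+T_\fg(Y,W,X)+T_\fg(W,X,Y)=0 .
\end{equation}
If $W$ is central, the last two terms vanish, and so does the first. Hence \emph{$T_\fg$ vanishes as soon as one of its three arguments is central.}

Let $\fj\subset\fz$ be an isotropic subspace. Then $T_\fg$ descends to $\fg/\fj$, and $[\fg,\fg]\subset\fj^\perp$. In particular $\fj^\perp$ is an ideal, and $\fj^\perp/\fj$ with the induced bracket and form is a symplectic Lie algebra of dimension $\dim\fg-2\dim\fj$.

\subsection{Quadratic extensions and charts}\label{sec:ext}

We first move $T_\fg$ to a vector space that does not depend on $\fg$. Fix a finite-dimensional abelian Lie algebra $\fl$ and a symplectic Lie algebra $(\fa,\omega_\fa)$, and let $E$ be the vector space $\fa\oplus\fl$. The letters $A,B$ denote elements of $\fa$, while $L\in\fl$ and $Z\in\fl^*$.

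\begin{definition}
Let $\fj\subset\fz$ be isotropic. A \emph{chart} of $(\fg,\fj)$ is a linear surjection $q:\fg\to E$ with kernel $\fj$ which maps $\fj^\perp$ onto $\fa$ and induces an isomorphism $\fj^\perp/\fj\to\fa$ of symplectic Lie algebras. We write $T_q$ for the unique trilinear form on $E$ with $q^*T_q=T_\fg$.
\end{definition}

Let $\Gamma\subset GL(E)$ be the group of all maps that preserve $\fa$ and restrict to an automorphism of the symplectic Lie algebra $\fa$. Two surjections onto $E$ with the same kernel differ by an element of $GL(E)$. So if $q$ is one chart of $(\fg,\fj)$, then the charts are exactly the maps $f^{-1}q$ with $f\in\Gamma$, and
\begin{equation}\label{eq:change}
T_{f^{-1}q}=f^*T_q .
\end{equation}

The next notion will be used only in Theorem \ref{thm:ext}.

\begin{definition}[Fischer]
A \emph{quadratic extension} $(\fg,\fj,i,p)$ of $\fl$ by $\fa$ consists of a symplectic Lie algebra $\fg$, an isotropic $\fj\subset\fz$, an isomorphism $i:\fa\to\fj^\perp/\fj$ of symplectic Lie algebras, and a surjective homomorphism $p:\fg/\fj\to\fl$ with kernel $\fj^\perp/\fj$. It is \emph{balanced} if $\fj=\fz\cap\fz^\perp$. An \emph{equivalence} is an isomorphism $\fg_1\to\fg_2$ that takes $\fj_1$ onto $\fj_2$ and whose induced map on the quotients is compatible with $i_1,i_2$ and with $p_1,p_2$.
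\end{definition}

\subsection{The standard model}\label{sec:model}

Here we recall Fischer's cocycles and read them as trilinear forms on $E$. Put $\fd=\fl^*\oplus E$, let $\pi:\fd\to E$ be the projection, and equip $\fd$ with the non-degenerate form
\[
\omega(Z_1+A_1+L_1,\,Z_2+A_2+L_2)=Z_1(L_2)+\omega_\fa(A_1,A_2)-Z_2(L_1).
\]
Note that $(\fl^*)^\perp=\fl^*\oplus\fa$.

Consider a triple $c=(\gamma,\epsilon,\xi)$ of linear maps $\gamma:\fl\to\Hom(\fa,\fl^*)$, $\epsilon:\Lambda^2\fl\to\fl^*$ and $\xi:\fl\to\mathfrak{gl}(\fa)$. We abbreviate $\gamma_L=\gamma(L)$ and $\xi_L=\xi(L)$. Define $\beta:\Lambda^2\fa\to\fl^*$ and $\alpha:\Lambda^2\fl\to\fa$ by
\begin{align}
\beta(A_1,A_2)(L)+\omega_\fa(A_1,\xi_LA_2)+\omega_\fa(\xi_LA_1,A_2)&=0,\label{eq:beta}\\
\omega_\fa(\alpha(L_1,L_2),A)+(\gamma_{L_2}A)(L_1)-(\gamma_{L_1}A)(L_2)&=0.\label{eq:alpha}
\end{align}
The \emph{standard model} $\fd_c$ is $(\fd,\omega)$ with the skew-symmetric bracket $[\cdot,\cdot]=[\cdot,\cdot]_c$ given by
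\begin{equation}\label{eq:bracket}
\begin{aligned}
{}[\fl^*,\fd]&=0, & [A_1,A_2]&=\beta(A_1,A_2)+[A_1,A_2]_\fa,\\
[L,A]&=\gamma_LA+\xi_LA,\qquad & [L_1,L_2]&=\epsilon(L_1,L_2)+\alpha(L_1,L_2).
\end{aligned}
\end{equation}

\begin{definition}[Fischer]
The triple $c$ is a \emph{quadratic cocycle} if the following hold for all arguments, the sums being cyclic in $L_1,L_2,L_3$:
\begin{align}
\xi_L[A_1,A_2]_\fa&=[\xi_LA_1,A_2]_\fa+[A_1,\xi_LA_2]_\fa, &
\gamma_L[A_1,A_2]_\fa&=\beta(\xi_LA_1,A_2)+\beta(A_1,\xi_LA_2),\label{eq:J1}\\
\xi_{L_1}\xi_{L_2}-\xi_{L_2}\xi_{L_1}&=[\alpha(L_1,L_2),\cdot\,]_\fa, &
\gamma_{L_1}\xi_{L_2}-\gamma_{L_2}\xi_{L_1}&=\beta(\alpha(L_1,L_2),\cdot\,),\label{eq:J2}\\
\cyc\xi_{L_1}\alpha(L_2,L_3)&=0, &
\cyc\gamma_{L_1}\alpha(L_2,L_3)&=0,\label{eq:J3}
\end{align}
\begin{equation}\label{eq:eps}
\cyc\epsilon(L_1,L_2)(L_3)=0.
\end{equation}
Let $K_c\subset E$ be the space of all $A+L$ such that
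\begin{equation}\label{eq:K}
[A,\cdot\,]_\fa+\xi_L=0,\quad \beta(A,\cdot\,)+\gamma_L=0,\quad
\alpha(L,\cdot\,)=\xi(\cdot)A,\quad \epsilon(L,\cdot\,)=\gamma(\cdot)A .
\end{equation}
A cocycle is \emph{balanced} if (a) $K_c\subset\fa$ and (b) $\omega_\fa$ is non-degenerate on $K_c\cap\fa$. We write $Z^2$ for the set of cocycles and $Z^2_\sharp$ for the set of balanced ones.
\end{definition}

These are the conditions of \cite[Section 2.3]{F} written out. There the left column of \eqref{eq:J1}--\eqref{eq:J3} is expressed by calling $(\xi,\alpha)$ a factor system.

\begin{lemma}\label{lem:model}
The brackets $[\cdot,\cdot]_c$ with $c\in Z^2$ are exactly the Lie brackets on $\fd$ for which $\omega$ is closed, $\fl^*$ is central and $\pi$ is a chart of $(\fd,\fl^*)$. A cocycle $c$ is balanced if and only if $\fz\cap\fz^\perp=\fl^*$ in $\fd_c$.
\end{lemma}

\begin{proof}
A Lie bracket with these properties takes values in $(\fl^*)^\perp=\fl^*\oplus\fa$, so it has the shape \eqref{eq:bracket} for some $\alpha,\beta,\gamma,\epsilon,\xi$. Conversely, every bracket of this shape induces $[\cdot,\cdot]_\fa$ on $(\fl^*)^\perp/\fl^*$. It remains to see when such a bracket satisfies \eqref{eq:closed} and the Jacobi identity. Both are trivial if an argument lies in $\fl^*$.

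Equation \eqref{eq:closed} holds on three elements of $\fa$ because $\omega_\fa$ is closed. On $(A_1,A_2,L)$, $(L_1,L_2,A)$ and $(L_1,L_2,L_3)$ it is, term by term, \eqref{eq:beta}, \eqref{eq:alpha} and \eqref{eq:eps}. The Jacobi identities with an argument in $\fl$ are
\begin{gather*}
[L,[A_1,A_2]]=[[L,A_1],A_2]+[A_1,[L,A_2]],\\
[L_1,[L_2,A]]-[L_2,[L_1,A]]=[[L_1,L_2],A],\qquad \cyc[L_1,[L_2,L_3]]=0.
\end{gather*}
Their $\fa$-components are the left column of \eqref{eq:J1}--\eqref{eq:J3}, and their $\fl^*$-components are the right column. On three elements of $\fa$, the Jacobi identity asks only that each $2$-form $\beta(\cdot,\cdot)(L)$ be closed on $\fa$. This follows from the other conditions: $\xi_L$ is a derivation by \eqref{eq:J1}, so the forms $(e^{-t\xi_L})^*\omega_\fa$ are closed, and by \eqref{eq:beta} their derivative at $t=0$ is $\beta(\cdot,\cdot)(L)$.

The equations \eqref{eq:K} say that $A+L$ commutes with $\fa$ and with $\fl$. Thus $\fz=\fl^*\oplus K_c$, and $\fl^*\subset\fz^\perp$ is equivalent to (a). When (a) holds, $\fz\cap\fz^\perp$ is the sum of $\fl^*$ and the null space of $\omega_\fa|_{K_c}$, and (b) says that this null space is zero.
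\end{proof}

For $c\in Z^2$ let $T_c$ be the form $T_\pi$ of $\fd_c$, so that $T_c(X,Y,W)=\omega([X,Y]_c,W)$ for $X,Y,W\in E$. It determines $c$, since
\begin{equation}\label{eq:components}
\begin{gathered}
T_c(L,A,B)=\omega_\fa(\xi_LA,B),\qquad T_c(L_1,A,L_2)=(\gamma_{L_1}A)(L_2),\\
T_c(L_1,L_2,L_3)=\epsilon(L_1,L_2)(L_3).
\end{gathered}
\end{equation}

\subsection{Lifting to the standard model}\label{sec:lift}

The following theorem shows that $\fg$ can be recovered from $T_q$.

\begin{theorem}\label{thm:lift}
Let $q$ be a chart of $(\fg,\fj)$. Then $T_q=T_c$ for a unique $c\in Z^2$, and there is an isomorphism $F:\fg\to\fd_c$ of symplectic Lie algebras with $\pi F=q$. The cocycle $c$ is balanced if and only if $\fj=\fz\cap\fz^\perp$.
\end{theorem}

\begin{proof}
Write $q=q_\fa+\sum_{k=1}^m x_ke_k$, where $q_\fa:\fg\to\fa$, the $e_k$ form a basis of $\fl$, and $x_k\in\fg^*$. The $x_k$ are linearly independent, and their common kernel is $q^{-1}(\fa)=\fj^\perp$. The $2$-form $\omega_\fg-q_\fa^*\omega_\fa$ restricts to zero on $\fj^\perp$. If we expand it using a basis of $\fg^*$ that extends $x_1,\dots,x_m$, every monomial therefore contains some $x_k$. Hence
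\[
\omega_\fg=q_\fa^*\omega_\fa+\sum_{k=1}^m z_k\wedge x_k\qquad\text{for some } z_k\in\fg^* .
\]
Let $(e^k)$ be the dual basis of $\fl^*$ and put $F=q+\sum_k z_ke^k:\fg\to\fd$. Then $\pi F=q$, and the last display says $F^*\omega=\omega_\fg$. So $F$ is injective. It is bijective because $\dim\fj=\dim\fg/\fj^\perp=m$, and it maps $\fj=\ker q$ onto $\fl^*=\ker\pi$.

Transport the bracket of $\fg$ to $\fd$ by $F$. By Lemma \ref{lem:model} the result is $[\cdot,\cdot]_c$ for a cocycle $c$, which is balanced exactly when $\fj=\fz\cap\fz^\perp$. Finally $T_\fg=F^*\pi^*T_c=q^*T_c$, so $T_q=T_c$. Uniqueness follows from \eqref{eq:components}.
\end{proof}

\subsection{Equivalence classes}\label{sec:equiv}

We now let $\Gamma$ act on cocycles and write the action in components. For $c\in Z^2$ and $f\in\Gamma$, apply Theorem \ref{thm:lift} to the chart $f^{-1}\pi$ of $(\fd_c,\fl^*)$. By \eqref{eq:change} we get a unique cocycle $cf$ with
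\[
T_{cf}=f^*T_c ,
\]
and $cf$ is balanced if and only if $c$ is. Being a pull-back, this is a right action of $\Gamma$ on $Z^2$ and on $Z^2_\sharp$.

For $\tau\in C^1(\fl,\fa):=\Hom(\fl,\fa)$, for $S\in GL(\fl)$ and for an automorphism $U$ of the symplectic Lie algebra $\fa$, put
\[
f_\tau(A+L)=A-\tau L+L,\qquad f_{S,U}(A+L)=U^{-1}A+SL .
\]
We identify $C^1(\fl,\fa)$ with the group of all $f_\tau$, and the set $G$ of pairs $(S,U)$ with the group of all $f_{S,U}$. The elements of $\Gamma$ are block triangular, and taking the diagonal blocks is a homomorphism of $\Gamma$ onto its subgroup $G$ with kernel $C^1(\fl,\fa)$. Thus
\begin{equation}\label{eq:semi}
\Gamma=C^1(\fl,\fa)\rtimes G .
\end{equation}
Define $\tau^*:\fa\to\fl^*$ by $(\tau^*B)(L)=\omega_\fa(\tau L,B)$.

\begin{lemma}\label{lem:action}
Let $c=(\gamma,\epsilon,\xi)\in Z^2$. The components of $cf_{S,U}$ are
\[
\gamma'_L=S^*\gamma_{SL}U^{-1},\qquad \epsilon'(L_1,L_2)=S^*\epsilon(SL_1,SL_2),\qquad \xi'_L=U\xi_{SL}U^{-1}.
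\]
The components of $cf_\tau$ are
\begin{align*}
\xi'_LA&=\xi_LA-[\tau L,A]_\fa,\\
\gamma'_LA&=\gamma_LA-\beta(\tau L,A)+\tau^*\big(\xi_LA-[\tau L,A]_\fa\big),\\
\epsilon'(L_1,L_2)&=\epsilon(L_1,L_2)-\gamma_{L_1}\tau L_2+\gamma_{L_2}\tau L_1+\beta(\tau L_1,\tau L_2)\\
&\quad+\tau^*\big(\alpha(L_1,L_2)-\xi_{L_1}\tau L_2+\xi_{L_2}\tau L_1+[\tau L_1,\tau L_2]_\fa\big).
\end{align*}
\end{lemma}

\begin{proof}
The first assertion is read off from \eqref{eq:components}. For the second, \eqref{eq:components} gives
\begin{gather*}
\omega_\fa(\xi'_LA,B)=\omega([L-\tau L,A]_c,\,B),\qquad
(\gamma'_LA)(L')=\omega([L-\tau L,A]_c,\,L'-\tau L'),\\
\epsilon'(L_1,L_2)(L')=\omega([L_1-\tau L_1,L_2-\tau L_2]_c,\,L'-\tau L').
\end{gather*}
Now insert \eqref{eq:bracket} and use $\omega(Z+B,L'-\tau L')=(Z+\tau^*B)(L')$.
\end{proof}

So $cf_{S,U}$ and $cf_\tau$ are the cocycles called $(S,U)^*c$ and $c\tau$ in \cite[Sections 2.6 and 2.5]{F}. Fischer's \emph{quadratic cohomology sets} are
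\[
H^2(\fl,\fa,\omega_\fa)=Z^2/C^1(\fl,\fa),\qquad H^2(\fl,\fa,\omega_\fa)_\sharp=Z^2_\sharp/C^1(\fl,\fa).
\]
By \eqref{eq:semi}, the group $G$ acts on both, and
\begin{equation}\label{eq:quot}
H^2(\fl,\fa,\omega_\fa)_\sharp/G=Z^2_\sharp/\Gamma .
\end{equation}

\begin{remark}
In the arXiv text of \cite{F}, the term $C(L_1,L_2)=\tau^*[\tau L_1,\tau L_2]_\fa$ of $\epsilon'$ is missing from the displayed definition of $c\tau$. This is a misprint: the computation in the proof that follows it contains the term and agrees with Lemma \ref{lem:action}. Without $C$ the formula would not define an action in general. Starting from the zero cocycle, applying $\tau$ twice would give $\epsilon=6C$, whereas applying $2\tau$ would give $\epsilon=0$.
\end{remark}

We can now recover \cite[Theorem 5]{F}. The later sections do not depend on it.

\begin{theorem}\label{thm:ext}
The standard model induces a bijection from $H^2(\fl,\fa,\omega_\fa)$ to the set of equivalence classes of quadratic extensions of $\fl$ by $\fa$. The balanced extensions correspond to $H^2(\fl,\fa,\omega_\fa)_\sharp$.
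\end{theorem}

\begin{proof}
Given $(\fg,\fj,i,p)$, consider the charts that turn $i$ into the inclusion $\fa\to E$ and $p$ into the projection $E\to\fl$. A linear section of $p$ provides one such chart $q$, and the others are the maps $f_\tau^{-1}q$. Their cocycles therefore form one cohomology class, which is unchanged by equivalences. For each $c$ in this class, the map $F$ of Theorem \ref{thm:lift} is an equivalence with the extension given by $\fd_c$, $\fl^*$ and the above inclusion and projection. Conversely, for any $c\in Z^2$ that extension has the class of $c$, as the chart $\pi$ shows. The assertion on balanced extensions is part of Theorem \ref{thm:lift}.
\end{proof}

\subsection{Isomorphism classes}\label{sec:iso}

From now on $\fj=\fz\cap\fz^\perp$. We come to the main result, \cite[Theorem 7]{F}.

\begin{theorem}\label{thm:main}
Let $m\ge0$ and let $(\fa,\omega_\fa)$ be a symplectic Lie algebra. The assignment $c\mapsto\fd_c$ induces a bijection from
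\[
H^2(\R^m,\fa,\omega_\fa)_\sharp/G
\]
to the set of isomorphism classes of symplectic Lie algebras with $\dim\fj=m$ and $\fj^\perp/\fj\cong(\fa,\omega_\fa)$.

Consequently, if $\operatorname{Isom}(2k)$ contains one symplectic Lie algebra from each isomorphism class in dimension $2k$, then the $2n$-dimensional symplectic Lie algebras with degenerate center are classified up to isomorphism by
\[
\coprod_{m=1}^n\ \coprod_{(\fa,\omega_\fa)\in\operatorname{Isom}(2n-2m)}H^2(\R^m,\fa,\omega_\fa)_\sharp/G .
\]
\end{theorem}

\begin{proof}
Put $\fl=\R^m$, and let $\fg$ satisfy the two conditions. Since $\dim\fg/\fj^\perp=m$, an isomorphism $\fj^\perp/\fj\to\fa$ extends to a linear isomorphism $\fg/\fj\to E$. So $(\fg,\fj)$ has a chart. By Theorem \ref{thm:lift} and \eqref{eq:change}, the cocycles of all its charts form one orbit $\mathcal O(\fg)\in Z^2_\sharp/\Gamma$.

Isomorphisms preserve $\fj$ and $T_\fg$, so $\mathcal O(\fg)$ depends only on the isomorphism class of $\fg$. It determines this class, because $\fg\cong\fd_c$ for every $c\in\mathcal O(\fg)$ by Theorem \ref{thm:lift}. Every orbit occurs: for $c\in Z^2_\sharp$, Lemma \ref{lem:model} shows that $\fd_c$ has $\fj=\fl^*$ and the chart $\pi$, whence $c\in\mathcal O(\fd_c)$. With \eqref{eq:quot}, this proves the first assertion.

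For the second, sort the algebras of dimension $2n$ by the invariant $m=\dim\fj\le n$ and by the isomorphism class of $\fj^\perp/\fj$, which has dimension $2n-2m$. The center is degenerate exactly when $m\ge1$.
\end{proof}

\subsection{The nilpotent case}\label{sec:nil}

It remains to locate the nilpotent algebras in this classification, which gives \cite[Theorem 8]{F}. For nilpotent $\fa$, let $H^2(\fl,\fa,\omega_\fa)_0$ be the set of classes of balanced cocycles for which there is an $r\ge1$ with
\begin{equation}\label{eq:nil}
\xi_{L_1}\cdots\xi_{L_r}=0\qquad\text{for all }L_1,\dots,L_r\in\fl .
\end{equation}
Let $\mathfrak A(2k)$ be the set of nilpotent members of $\operatorname{Isom}(2k)$.

\begin{theorem}
The non-abelian nilpotent symplectic Lie algebras of dimension $2n$ are classified up to isomorphism by
\[
\coprod_{m=1}^n\ \coprod_{(\fa,\omega_\fa)\in\mathfrak A(2n-2m)}H^2(\R^m,\fa,\omega_\fa)_0/G .
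\]
\end{theorem}

\begin{proof}
If $\fg$ is abelian, then $\fj=0$. If $\fg$ is nilpotent and not abelian, then the last non-zero term of its lower central series lies in $\fz\cap[\fg,\fg]\subset\fj$, so $\fj\ne0$. By Theorem \ref{thm:main} it suffices to show that $\fd_c$ is nilpotent if and only if $\fa$ is nilpotent and \eqref{eq:nil} holds for some $r$. This also shows that $G$ preserves $H^2(\fl,\fa,\omega_\fa)_0$.

The ideal $\fl^*$ is central, and the derived algebra of $\fd_c/\fl^*$ lies in $\fa$. Hence $\fd_c$ is nilpotent exactly when all sufficiently long products of the operators $\ad_\fa A$ and $\xi_L$ on $\fa$ vanish. So both conditions are necessary. Conversely, let $\fa$ be nilpotent of class at most $s$, where $s\ge1$, and assume \eqref{eq:nil}. The derivations $\xi_L$ preserve each term of the lower central series of $\fa$, so a product with at least $s$ factors $\ad_\fa A$ vanishes. Any other product of length $rs$ contains $r$ consecutive factors $\xi_L$ and vanishes by \eqref{eq:nil}.
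\end{proof}

\end{document}
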